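\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}{S_{\mathrm{n}}}
\newcommand{\Sc}{S_{\mathrm{c}}}

\begin{document}

\title[The growth rate of Av(1324) is at least 11.25]
      {The growth rate of \texorpdfstring{$\Av(1324)$}{Av(1324)}
       is at least \texorpdfstring{$11.25$}{11.25}}
\author{Claude}
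\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $1324$-avoiding permutations have growth rate at least
$11.25$. The previous record was Norton's $10.412263$, and the numerical
estimate of the true value is $11.600$. We read each cell of the staircase of
Bevan, Brignall, Elvey Price and Pantone as a plane forest, and build it by
hanging small trees from one long path. The vertices of these paths turn out to
be subject only to a local condition. An entropy inequality then reduces the
problem to finding one random pair of adjacent cells in which the two forests
have the same law, and we construct such a pair from a branching process. The
final inequality can be checked on a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}

A permutation avoids $1324$ if no four of its entries stand in that relative
order. Let $\Av_n(1324)$ be the set of such permutations of length $n$. The
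theorems of Arratia \cite{arratia} and of Marcus and Tardos \cite{marcustardos}
show that
\[
  \mu \;=\; \gr(\Av(1324)) \;=\; \lim_{n\to\infty} |\Av_n(1324)|^{1/n}
\]
exists and is finite. For every other pattern of length four the corresponding
limit is known, through the enumerations of Gessel \cite{gessel} and B\'ona
\cite{bona1342}. For $1324$ there is the estimate $\mu = 11.600 \pm 0.003$,
which Conway, Guttmann and Zinn-Justin \cite{cgzj} draw from the first fifty
terms.

The proved bounds are far from that estimate. From below, B\'ona \cite{bona9}
obtained $9$, Albert et al.\ \cite{albert} $9.47$ and Bevan \cite{bevan} $9.81$.
Bevan, Brignall, Elvey Price and Pantone \cite{bbep}, henceforth BBEP, placed the
class inside an infinite staircase of cells and deduced
$10.271012 \le \mu \le 13.5$. In 2026 Norton \cite{norton} raised the lower
bound to $10.412263$, and Brignall \cite{brignall} brought the upper bound down
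to $13.167248$. Some larger lower bounds rest on unproved hypotheses: $10.418$
from a conjecture of Frankl\'in on weighted walks, and $10.607$ from the
Stieltjes moment approach of Bostan, Elvey Price, Guttmann and Maillard
\cite{bepgm}; see \cite[\S1]{norton} for both. The bound below exceeds these and
needs no hypothesis.

BBEP and Norton alternate exactly counted pairs of cells with single connecting
cells, and impose a simplified interleaving rule on both sides of each
connecting cell. We keep the staircase but treat all its cells alike. A cell is
a plane forest, which one neighbour reads in preorder and the other in
postorder. The difficulty is to serve both readings with the same forest, and it
grows with the size of the trees. Our first step removes the need for large
trees. We give each cell one very long path, its \emph{spine}, and hang small
trees from it. The places where spine vertices are opened matter to one
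neighbour only, and the places where they are closed matter only to the other.
Each neighbour may therefore insert them freely between small trees, paying for
half a point each time. Our second step joins the cells by a Markov chain. This
requires a random pair of adjacent cells whose two forests have the same law,
and the third step constructs one of large entropy.

\begin{theorem}\label{thm:main}
$\gr(\Av(1324)) \ge 45/4 = 11.25$.
\end{theorem}

Section~\ref{sec:background} restates the staircase in terms of forests.
Section~\ref{sec:spine} introduces the spine and proves the entropy inequality.
Section~\ref{sec:link} constructs the random pair of cells,
Section~\ref{sec:exponent} computes its entropy, and Section~\ref{sec:bound}
evaluates the result. Apart from the existence of $\mu$ and textbook facts about
entropy, everything used is proved here. The theorem closes about seven tenths
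of the gap between the previous record and the numerical estimate. It does not
determine $\mu$, and we do not expect it to be sharp.

\section{Background}\label{sec:background}

\subsection{The staircase}

The cells of BBEP's staircase alternately avoid $213$ and $132$, and consecutive
cells share a column or a row. The Hasse diagram of such a cell is a plane
forest. Interleaved red and blue trees were used in this way by Bevan
\cite{bevan}, and condition \eqref{eq:forbid} below is a form of BBEP's
forbidden pair of arches \cite[\S3]{bbep}.

A \emph{forest} is a finite, possibly empty, list of rooted plane trees, and
\emph{descendant} means proper descendant. We identify a forest with its
balanced word of brackets, one matched pair to each vertex. \emph{Preorder} is
the order of the opening brackets and \emph{postorder} that of the closing
brackets. The two orders disagree on a pair of vertices exactly when one
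descends from the other, so together they determine the forest.

\begin{definition}\label{def:link}
A \emph{link} from a red forest $G$ to a blue forest $F$ consists of the two
forests and a word listing each of their vertices once, those of $G$ in preorder
and those of $F$ in postorder. We require that the word contain no four letters
in the order
\begin{equation}\label{eq:forbid}
  y' \;<\; x \;<\; y \;<\; x'
\end{equation}
with $x'$ a descendant of a red vertex $x$ and $y'$ a descendant of a blue
vertex $y$. A \emph{chain} consists of forests $F_1, \ldots, F_k$ and, for
$1 \le i < k$, a link $\lambda_i$ from $F_i$ to $F_{i+1}$.
\end{definition}

Colours belong to a link, so $F_i$ is blue in $\lambda_{i-1}$ and red in
$\lambda_i$. We put $F_0 = F_{k+1} = \varnothing$, and write $\lambda_0$ for
$F_1$ in postorder and $\lambda_k$ for $F_k$ in preorder.

\begin{lemma}[chains]\label{lem:chain}
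Fix $n_1, \ldots, n_k$ with sum $n$. The chains with $|F_i| = n_i$ for all $i$
inject into $\Av_n(1324)$.
\end{lemma}

\begin{proof}
Arrange the vertices from left to right in the order
$\lambda_1\lambda_3\lambda_5\cdots$, and from top to bottom in the order
$\lambda_0\lambda_2\lambda_4\cdots$. Given the sizes, the resulting permutation
determines each word $\lambda_i$ and each set $F_i$ with its two orders, and so
it determines the chain.

Two points form an ascent exactly when the two arrangements disagree on them.
This never happens for forests whose indices differ by two or more. Within $F_i$
it happens for an ancestor and its descendant, and the lower left point is the
ancestor if $i$ is odd and the descendant if $i$ is even. For $x \in F_i$ and
$y \in F_{i+1}$ it happens when $y$ precedes $x$ in $\lambda_i$, and the lower
left point is then the one in the even forest. So every point below and to the
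left of a vertex of an even forest descends from that vertex, and so does every
point above and to the right of a vertex of an odd forest.

Let $P_1P_2P_3P_4$ be an occurrence of $1324$. If $P_2$ and $P_3$ both lay in
even forests, both would be ancestors of $P_1$, so one would descend from the
other and they would form an ascent. The same argument with $P_4$ shows that
they do not both lie in odd forests. Hence one of them has $P_1$ as a descendant
and the other has $P_4$. Each forms an ascent with the descendant of the other,
so their forests are adjacent. Call them $x \in F_i$ and $y \in F_{i+1}$, with
those descendants $x'$ and $y'$. The two ascents give $y' < x$ and $y < x'$ in
$\lambda_i$, and the inversion gives $x < y$. This is \eqref{eq:forbid}.
\end{proof}

\subsection{Spans, cuts and blocks}

The \emph{span} of a vertex in a link is the shortest interval of the word
containing the vertex and its descendants. A red vertex begins its span and a
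blue vertex ends its span. Two spans \emph{cross} if they meet and neither
contains the other. In \eqref{eq:forbid} the spans of $x$ and $y$ cross, and each
of the two vertices lies in the span of the other.

A \emph{cut} is an end of the word, or a gap between consecutive letters that no
span straddles. A \emph{block} is a non-empty link whose only cuts are its ends.
Links may be concatenated, and every link is a concatenation of blocks in
exactly one way. The \emph{dual} of a link is obtained by reversing the word,
exchanging the colours and replacing both forests by their mirror images. It is
again a link.

\subsection{Entropy and scores}

Logarithms are natural and $\Ent$ denotes Shannon entropy. Every random object
below has finite mean size and ranges over at most exponentially many objects of
each size, so its entropy is finite. Given a positive weight $w$, the
\emph{score} of a random object $X$ is
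\[
  \Sigma(X) \;=\; \Ent(X) + \E\log w(X).
\]
We use the following standard facts \cite{cover}. Gibbs' inequality says that
$\Sigma(X) \le \log\sum_x w(x)$. A non-negative integer variable of mean $m$ has
entropy at most $1 + \log(1+m)$. Conditioning does not increase entropy, and so
adding an independent variable does not decrease it.

Suppose a list is built by independent steps, each of which stops with
probability $p_0$ or appends an independent copy of $X_i$ with probability
$p_i$. Suppose also that the entries and their kinds can be read from the list,
and that weights multiply. There are $p_i/p_0$ entries of kind $i$ on average,
so the chain rule shows that the list has score
\begin{equation}\label{eq:list}
  -\log p_0 \;+\; \sum_{i \ge 1} \frac{p_i}{p_0}\,
  \bigl(\Sigma(X_i) - \log p_i\bigr).
\end{equation}
This is at least $-\log p_0$ if $\Sigma(X_i) \ge \log p_i$ for every $i$.

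\section{The spine and its count}\label{sec:spine}

\subsection{Validity}

A \emph{pegged link} is a link with any number of identical extra letters,
\emph{pegs}, inserted at its cuts. A \emph{pegged chain} is a chain whose links
$\lambda_1, \ldots, \lambda_{k-1}$ are pegged. Its \emph{profile} records the
sizes $n_i = |F_i|$ and the number $h_i$ of pegs in each $\lambda_i$. Pegs do not
belong to the forests, so those of one link place no condition on the next. Even
so, a peg costs only half as much as a vertex.

\begin{proposition}[spine]\label{prop:spine}
The number of pegged chains with a given profile is at most $\mu^{\,n + h/2}$,
where $n = \sum_i n_i$ and $h = \sum_i h_i$.
\end{proposition}

\begin{proof}
Let $c$ be that number, and choose any $2M$ pegged chains
$C_1, \ldots, C_M, C'_1, \ldots, C'_M$ with the profile. We assemble them into
one ordinary chain on forests $E_0, \ldots, E_k$. Put $h_0 = h_k = 0$ and
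$e_i = (k-i)h_i$.

For $0 \le i \le k$, let $U_{i,j}$ be the bracket word of the forest $F_i$ of
$C_j$, with an opening bracket inserted for each peg of $\lambda_i(C_j)$. A peg
lies at a cut, so it has a definite place between the trees of that forest.
Likewise let $D_{i,j}$ be the bracket word of the forest $F_{i+1}$ of $C'_j$,
with a closing bracket inserted for each peg of $\lambda_i(C'_j)$. Define $E_i$
by the balanced word
\[
  \texttt{[}^{\,e_i}\; U_{i,1} \cdots U_{i,M}\;
  \texttt{]}^{\,e_i}\; D_{i,M} \cdots D_{i,1}.
\]
The inserted brackets and the $2e_i$ displayed ones match among themselves and
form a path, the \emph{spine} of $E_i$. Divide it into groups of $h_i$ vertices,
numbered from the root. Groups $1, \ldots, k-i$ are opened at the start, and
group $j+k-i$ is opened in $U_{i,j}$. Group $m$ is closed in $D_{i,m}$ if
$m \le M$, and between the two halves of the word otherwise.

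For $0 \le i < k$, list $E_i$ in red and $E_{i+1}$ in blue by the word
\[
  (e_i \text{ red letters})\;\;
  \lambda_i(C_1) \cdots \lambda_i(C_M)\;\;
  (e_{i+1} \text{ blue letters})\;\;
  \lambda_{i+1}(C'_M) \cdots \lambda_{i+1}(C'_1).
\]
The letters in parentheses are spine vertices. Pegs in the first half are read
as red spine vertices, and pegs in the second half as blue ones. The red letters
then follow the opening brackets of $E_i$, and the blue letters follow the
closing brackets of $E_{i+1}$.

Suppose this word contains \eqref{eq:forbid}. The span of a vertex off the spine
lies within one constituent link and contains no peg. Each of $x$ and $y$ lies
in the span of the other, so if either is off the spine then both are, and all
four letters lie in one constituent link. That is impossible, so both are spine
vertices. Since $y'$ precedes it, $x$ is a peg of some $\lambda_i(C_j)$, and it
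belongs to group $m = j+k-i$ of $E_i$. The vertex $y'$ is closed in $U_{i+1,j'}$
for some $j' \le j$. Its ancestor $y$ has been opened by then, so $y$ belongs to
a group $m' \le j+k-(i+1) < m$ of $E_{i+1}$. If $m > M$, all descendants of $x$
lie in the first half of the word, ahead of every blue spine vertex. If
$m \le M$, they occur no later than $\lambda_{i+1}(C'_m)$, while $y$ occurs in
the later factor $\lambda_{i+1}(C'_{m'})$. Either way $x' < y$, a contradiction.

We have built a chain, and it determines the $2M$ pegged chains. Indeed the
profile fixes the length of every factor, and the pegs are the brackets left
unmatched within each $U_{i,j}$ and $D_{i,j}$. The profile also fixes the sizes
of the $E_i$, whose sum is $M(2n+h) + e$ with $e = \sum_i e_i$. By
Lemma~\ref{lem:chain},
\[
  c^{2M} \;\le\; |\Av_{M(2n+h)+e}(1324)| .
\]
Take $2M$th roots and let $M \to \infty$.
\end{proof}

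\subsection{The gluing inequality}

Fix $z > 0$ and $\beta, \tau \in (0,1)$, and put
\begin{equation}\label{eq:weights}
  a = \sqrt{z(1-\beta)\tau}, \qquad b = \sqrt{z\beta(1-\tau)}, \qquad
  q = 1/\sqrt{\tau}.
\end{equation}
The weight of a pegged link is the product of $\sqrt z$ for each peg, $a$ for
each leaf, $b$ for each non-leaf and $q$ for each tree, both colours being
counted. Call a random pegged link \emph{balanced} if its red forest and its
blue forest have the same law. The next proof uses the Markov chain familiar
from entropy arguments for counting walks; see for instance \cite{kr}.

\begin{theorem}[gluing]\label{thm:glue}
If $z < 1/\mu$, there is a constant $C$ such that every balanced random pegged
link $\Lambda$ of finite mean length satisfies
\[
  \Sigma(\Lambda) \;\le\; C + \log(1 + \E\, t),
\]
where $t$ is the number of its blue trees.
\end{theorem}

\begin{proof}
Let $F$ be the blue forest of $\Lambda$ and $\bar h$ its mean number of pegs.
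Draw $\lambda_1$ from the law of $\Lambda$. Given $\lambda_i$, draw
$\lambda_{i+1}$ from that law conditioned on its red forest being the blue
forest of $\lambda_i$. By balance every $\lambda_i$ has the law of $\Lambda$. We
obtain a random pegged chain on $k$ forests, of entropy
$\Ent(F) + (k-1)(\Ent(\Lambda) - \Ent(F))$.

Weight pegged chains by $z^{n+h/2}$. Summing Proposition~\ref{prop:spine} over
all profiles shows that their total weight is at most
$(1-\mu z)^{-k}(1-\sqrt{\mu z})^{-(k-1)}$. Apply Gibbs' inequality, divide by $k$
and let $k \to \infty$. This gives
\begin{equation}\label{eq:glue}
  \Ent(\Lambda) - \Ent(F) + \bigl(\E|F| + \bar h/2\bigr)\log z
  \;\le\; -\log(1-\mu z) - \log(1-\sqrt{\mu z}).
\end{equation}

Let $\pi$ be the law of the Galton--Watson tree in which a vertex has no
children with probability $1-\beta$, and $j \ge 1$ children with probability
$\beta(1-\tau)\tau^{j-1}$. If a tree $T$ has $\ell$ leaves and $m$ non-leaves,
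then $\ell - 1$ of its vertices are second or later children, so
$z^{|T|}\pi(T) = (q\,a^{\ell}b^{m})^2$. By balance the two colours contribute
equally to $\E\log w(\Lambda)$, whence
\[
  \E\log w(\Lambda) \;=\; \bigl(\E|F| + \bar h/2\bigr)\log z
  + \E\sum_{T \in F}\log\pi(T).
\]
Gibbs' inequality, applied conditionally on $t$, gives
\[
  \Ent(F) + \E\sum_{T \in F}\log\pi(T) \;\le\; \Ent(t)
  \;\le\; 1 + \log(1+\E\,t).
\]
Adding this to \eqref{eq:glue} proves the theorem.
\end{proof}

\section{A balanced link}\label{sec:link}

It now suffices to find balanced links whose score grows linearly with their
length. We make them from pegs and two kinds of random block. In a \emph{nest}
no spans cross, and in a \emph{crossing} a red root and a blue root have
crossing spans. Section~\ref{sec:junction} then adds some local randomness to
both. All random choices are independent.

\subsection{Nests}

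Fix $\eps \in (0,1)$ and $s, r > 0$ with $\eps(1+s+r) < 1$. Nests and faces are
defined by a joint recursion.

A \emph{red face of type $(s_1,r_1)$} is a list of nests, its \emph{items}. Each
step appends a red nest with probability $s_1/(1+s_1+r_1)$, appends a blue nest
with probability $r_1/(1+s_1+r_1)$, and otherwise stops. Thus there are $s_1$ red
and $r_1$ blue items on average. The forests of a face are the concatenations of
those of its items.

A \emph{red nest} is a single red leaf with probability $1-\eps$. Otherwise it
is a word $x\,W\,N$, where $x$ is a red vertex, $W$ is a red face of type $(s,r)$
and $N$ is a red nest. The red roots of $WN$ become the children of $x$, while
the blue forest of $WN$ is left as it is. So a red nest has one red tree, whose
root we call its \emph{head}, and some blue trees, which we call its
\emph{guests}. Blue nests and blue faces are the duals of red ones.

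The recursion is a subcritical branching process, so nests have finite mean
size. The span of each vertex is the nest it heads. Hence no spans cross, a nest
is a block, and the spans recover all the choices that produced it.

Let $K$ be the number of red trees of a red face of type $(s,r)$. Let $\theta$ be
the Galton--Watson law in which a vertex has no children with probability
$1-\eps$, and otherwise has $1+K$. A random forest is a \emph{run} if, given
their number, its trees are independent with law $\theta$. Like every
Galton--Watson law, $\theta$ is invariant under taking mirror images, and
therefore so is the law of a run. A concatenation of independent runs is a run.

\begin{lemma}[runs]\label{lem:run}
The tree of a nest of either colour has law $\theta$. The guests of a nest form
a run, and so does each of the two forests of a face of any type.
\end{lemma}

\begin{proof}
Generate a face, or a blue nest, but leave a placeholder whenever a red nest is
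called for. This fixes the number of red trees, and the placeholders are then
filled by independent red nests. Given their number, the red trees are thus
independent copies of the tree of a red nest. Applied to $W$ in $x\,W\,N$, this
shows that the tree of a red nest satisfies the recursion defining $\theta$. The
remaining statements follow by duality and the mirror invariance of $\theta$.
\end{proof}

\subsection{Crossings}

Fix $\kappa \in (0,1)$ and $s', r', s'' > 0$, and let $K'$ be the number of red
trees of a red face of type $(s',r')$. Choose $m \ge 1$ with probability
$(1-\kappa)\kappa^{m-1}$. A \emph{red arm} and its \emph{red tail} are the words
\[
  x_1 W_1\, x_2 W_2 \cdots x_m W_m
  \qquad\text{and}\qquad
  B_{m-1} \cdots B_1 .
\]
Here the $x_i$ are red vertices, $W_1, \ldots, W_{m-1}$ are red faces of type
$(s',r')$, and $W_m$ is a red face of type $(s,r)$. Each $B_i$ is a red run whose
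number of trees is a fresh copy of $K'$, written in preorder with no blue
letters. A blue arm and tail are the dual of an independent red arm and tail. A
\emph{core} consists of a blue nest, a face of type $(s'',s'')$ and a red nest,
in that order. A \emph{crossing} is the word
\[
  (\text{red arm})\;(\text{blue tail})\;(\text{core})\;
  (\text{red tail})\;(\text{blue arm}).
\]

For $i < m$ the children of $x_i$ are the red roots of $W_i$, then $x_{i+1}$,
then the roots of $B_i$. The children of $x_m$ are the red roots of $W_m$ and of
the core. This defines the \emph{red main tree}, rooted at $x_1$, and the red
trees of the blue arm follow it as separate trees. The blue forest is defined
dually. We call the $x_i$ and their blue counterparts \emph{path vertices}. The
smallest crossing is $x\,y'\,x'\,y$, which is \eqref{eq:forbid} with the overlap
in the permitted direction.

\begin{lemma}[crossings]\label{lem:cross}
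A crossing is a block. Its red forest is the main tree followed by a run
independent of that tree, and its blue forest is a run followed by a main tree
independent of that run. The two main trees have the same law, and so do the two
runs.
\end{lemma}

\begin{proof}
The red letters are in preorder and the blue letters in postorder. A path vertex
lies in no span of the other colour, and the spans of the remaining vertices do
not cross, so \eqref{eq:forbid} does not occur. The spans of the two main roots
cover the word and both contain the core, so there is no interior cut.

The red main tree is determined by the red arm, the core and the red tail. The
other red trees are determined by the blue arm, and they form a run by
Lemma~\ref{lem:run}. This gives the independence. The law of a crossing is
self-dual, so it remains to show that the law of the red main tree is mirror
invariant. Condition on $m$. For each $i < m$, the subtrees of $x_i$ to the left
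and to the right of $x_{i+1}$ form two runs with the same law. The subtrees of
$x_m$ form another run, and these $2m-1$ runs are independent. Taking the mirror
image exchanges left with right and mirrors each run, which preserves their
joint law.
\end{proof}

\subsection{Junctions}\label{sec:junction}

Consider any face inside a nest or a crossing. A \emph{junction} is a pair of
consecutive items of that face, a red nest followed by a blue nest, neither of
them a single vertex. The red nest ends with a red leaf and the blue nest begins
with a blue leaf. Put $i = 2$ if the penultimate letter of the red nest is red
and is not its head, and $i = 1$ otherwise. Define $j$ dually for the blue nest.
The \emph{window} of the junction consists of the last $i$ letters of the red
nest and the first $j$ letters of the blue nest. A window is a string of red
letters followed by a string of blue ones, and different junctions occupy
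different red-to-blue boundaries of the word, so windows are disjoint.

At a junction we may do nothing, or shift the blue leaf up to $i$ places left,
or shift the red leaf up to $j$ places right. The two shifts by one place
coincide, so there are $i+j$ outcomes. We call a choice among them a
\emph{move}, and make a uniformly random move at every junction.

\begin{lemma}[moves]\label{lem:move}
After the moves a nest or crossing is still a block, with the same two forests.
This block determines whether it came from a red nest, a blue nest or a
crossing, and it determines every choice made in its construction, including
the moves.
\end{lemma}

\begin{proof}
A move can only carry a blue letter from after a red letter to before it. So if
\eqref{eq:forbid} appears after the moves, then $(y',x)$ or $(y,x')$ has changed
order. In the first case $x$ is a non-leaf in a window, and the blue leaf has
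been shifted two places. The only descendant of $x$ is then the letter
immediately after it, which leaves no room for $y$. The second case is dual. The
result is therefore a link, and its forests are unchanged.

Windows lie inside faces. The first and last letters of the block lie in no face
of it, and neither do the ends of the span of a path vertex, so none of these
letters moves. Hence the link is still a block. Its end letters are both red for
a red nest, both blue for a blue nest, and of different colours for a crossing.
In a crossing, the red path vertices are the red vertices whose spans contain
the first letter of the last blue tree, and the blue ones are found dually.

Now ignore the path vertices, and suppose two of the other spans cross. Since
\eqref{eq:forbid} is absent, they are a red span from $x$ to $x'$ and a blue span
from $y'$ to $y$, with $x < y' < x' < y$. They did not cross before the moves, so
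$y'$ and $x'$ have changed order, and the intersection of the spans lies in a
window. Conversely, a non-trivial move makes the spans of the two heads cross,
and their intersection contains every pair that the move reversed. Thus a blue
letter and a later red letter have been reversed exactly when both lie in the
intersection of two such crossing spans. So the moves can be undone. The path
vertices and the forests then delimit the arms, tails and core, and the spans
recover the nests.
\end{proof}

\subsection{Balance}

Fix $\rho > 0$ with $\sqrt z + 2\rho < 1$. A \emph{stretch} is a list in which
each step appends a peg with probability $\sqrt z$, a red nest with probability
$\rho$ or a blue nest with probability $\rho$, and otherwise stops. Let
$S_0, \ldots, S_N$ be stretches and $X_1, \ldots, X_N$ crossings, with the moves
made. Let $J$ be a red run and $J'$ a blue run, each with the law of the runs in
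Lemma~\ref{lem:cross} and each written without letters of the other colour.
Define
\[
  \Lambda_N \;=\; J\; S_0\, X_1\, S_1 \cdots X_N\, S_N\; J' .
\]

\begin{lemma}[balance]\label{lem:balance}
The pegged link $\Lambda_N$ is balanced.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:run} and duality, the red forest $R_i$ and the blue forest
$R'_i$ of $S_i$ are runs with a common law. Write $G_iJ_i$ and $J'_iG'_i$ for the
red and blue forests of $X_i$, where $G_i$ and $G'_i$ are the main trees. The two
forests of $\Lambda_N$ are
\begin{gather*}
  (J R_0)\; G_1\; (J_1R_1)\; G_2 \;\cdots\; G_N\; (J_NR_N), \\
  (R'_0J'_1)\; G'_1\; (R'_1J'_2)\; G'_2 \;\cdots\; G'_N\; (R'_NJ').
\end{gather*}
By Lemma~\ref{lem:cross} the terms within each line are independent, and all the
main trees have one law. Each parenthesis is a run. The law of a run is fixed by
that of its number of trees, which does not depend on the order of the two
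parts. So the two lines have the same law.
\end{proof}

\section{The exponent}\label{sec:exponent}

By Lemma~\ref{lem:move}, the moves add to the entropy of a block the expected sum
of $\log(i+j)$ over its junctions. We count this as part of the score of the face
in which the junction occurs. The factor $q$ is left out of a score until we know
that a tree is a whole tree of the final link.

\emph{Faces.} In a red nest $x\,W\,N$, the last item of $W$ is red with
probability $s/(1+s+r)$ and blue with probability $r/(1+s+r)$. If $N$ is a leaf,
then $i = 2$ exactly when that item is red. Otherwise follow the final nests down
to the last one that is not a leaf; then $i = 2$ unless the last item of its face
is blue. So at a junction $i$ and $j$ are independent, and each equals $2$ with
probability
\[
  p \;=\; \frac{(1-\eps)s + \eps(1+s)}{1+s+r}.
\]
A face of type $(s_1,r_1)$ has on average $s_1r_1/(1+s_1+r_1)$ pairs of
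consecutive items coloured red then blue, and each pair is a junction with
probability $\eps^2$. Put
\[
  \xi \;=\; \eps^2\bigl((1-p)^2\log 2 + 2p(1-p)\log 3 + p^2\log 4\bigr).
\]
By \eqref{eq:list}, the score of the face, apart from the scores of its items, is
\[
  \varphi(s_1,r_1) \;=\; (1+s_1+r_1)\log(1+s_1+r_1) - s_1\log s_1 - r_1\log r_1
  + \frac{\xi\, s_1r_1}{1+s_1+r_1}.
\]

\emph{Nests.} The choice between a leaf and a non-leaf contributes
\[
  c \;=\; (1-\eps)\log\frac{a}{1-\eps} + \eps\log\frac{b}{\eps}.
\]
The score $u$ of a nest and its mean number $g$ of guests satisfy
$u = c + \eps(\varphi(s,r) + (1+s+r)u)$ and $g = \eps(r + (1+s)g)$. Hence
\begin{equation}\label{eq:u}
  u \;=\; \frac{c + \eps\,\varphi(s,r)}{1-\eps(1+s+r)}, \qquad
  g \;=\; \frac{\eps r}{1-\eps(1+s)}.
\end{equation}
When a nest stands in a stretch, its tree and its guests are whole trees, and its
score is
\begin{equation}\label{eq:Sn}
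  \Sn \;=\; u + (1+g)\log q .
\end{equation}

\emph{Arms and tails.} A red face of type $(s_1,r_1)$ has on average $s_1 + r_1g$
red trees and $r_1 + s_1g$ blue trees. In a red arm the blue trees are whole
trees, so there the face has score
\[
  A(s_1,r_1) \;=\; \varphi(s_1,r_1) + (s_1+r_1)u + (r_1 + s_1g)\log q .
\]
A tree of law $\theta$, written with no letters of the other colour, has score
\begin{equation}\label{eq:v}
  v \;=\; \frac{c + \eps\,\Ent(K)}{1 - \eps(1+s+rg)},
\end{equation}
by the same recursion as for $u$. For $i < m$ the triple $(x_i, W_i, B_i)$
therefore has score
\begin{equation}\label{eq:L}
  L \;=\; \log b + A(s',r') + \Ent(K') + (s'+r'g)\,v .
\end{equation}
If $L \ge \log\kappa$, then by \eqref{eq:list} the list of these triples has
score at least $-\log(1-\kappa)$. Adding $x_m$, $W_m$ and the factor $q$ of the
main tree, doing the same in blue, and adding the core, we find that a crossing
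has score at least
\begin{equation}\label{eq:Sc}
  \Sc \;=\; 2\bigl(\log b + A(s,r) + \log q - \log(1-\kappa)\bigr)
  + \varphi(s'',s'') + (2+2s'')\,u .
\end{equation}

The only quantities not yet in closed form are $\Ent(K)$ and $\Ent(K')$. Both
enter $L$ with positive coefficients, so lower bounds suffice. Let $T(x)$ be the
probability generating function of the number of guests of a nest. The
definition of a nest gives
\begin{equation}\label{eq:T}
  T \;=\; 1 - \eps + \frac{\eps\,T}{1+s+r-sT-rx}.
\end{equation}

\begin{lemma}[entropy of a count]\label{lem:K}
Let $Y$ be the number of red trees of a red face of type $(s_1,r_1)$, and put
\[
  p_0 = \frac{1}{1+s_1+r_1-r_1T(0)}, \qquad
  p_1 = p_0^2\bigl(s_1 + r_1T'(0)\bigr), \qquad p_2 = 1-p_0-p_1 .
\]
Then
\[
  \Ent(Y) \;\ge\; -\frac{p_0\log p_0 + p_1\log p_1 + p_2\log p_2}{p_0+p_1}.
\]
\end{lemma}

\begin{proof}
The generating function of $Y$ is $1/(1+s_1+r_1-s_1x-r_1T(x))$, so $p_0$, $p_1$
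and $p_2$ are the probabilities of $Y = 0$, $Y = 1$ and $Y \ge 2$. On the last
event, stop at the first item that brings the count to $2$ or more. The rest of
the list is a fresh face. Given $Y \ge 2$, the variable $Y$ is thus a sum of two
independent terms, one of which has the unconditioned law of $Y$. Its conditional
entropy is therefore at least $\Ent(Y)$, and the chain rule gives
$\Ent(Y) \ge -\sum_i p_i\log p_i + p_2\Ent(Y)$.
\end{proof}

\begin{proposition}[transfer]\label{prop:transfer}
Suppose that $\Sn \ge \log\rho$, that $L \ge \log\kappa$, and that
\[
  \Phi \;=\; \Sc - \log\bigl(1 - \sqrt z - 2\rho\bigr) \;>\; 0 .
\]
Then $\mu \ge 1/z$.
\end{proposition}

\begin{proof}
A peg has score $\log\sqrt z$, so by \eqref{eq:list} and Lemma~\ref{lem:move} a
stretch has score at least $-\log(1-\sqrt z-2\rho)$. Given $J$ and $J'$, the link
$\Lambda_N$ determines all its stretches and crossings: split it into pegs and
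blocks, and apply Lemma~\ref{lem:move}. Since conditioning does not increase
entropy, $\Sigma(\Lambda_N) \ge N\Phi - O(1)$ as $N \to \infty$. But $\Lambda_N$
is balanced by Lemma~\ref{lem:balance} and has mean length $O(N)$. If
$z < 1/\mu$, Theorem~\ref{thm:glue} would give $\Sigma(\Lambda_N) \le O(\log N)$,
a contradiction.
\end{proof}

\section{The bound}\label{sec:bound}

\subsection{The evaluation}

Take
\[
  z = \tfrac{4}{45}, \qquad \beta = \tfrac{4}{15}, \qquad \tau = \tfrac38,
  \qquad\text{so that}\qquad
  a^2 = \tfrac{11}{450}, \qquad b^2 = \tfrac{2}{135}, \qquad q^2 = \tfrac83 .
\]
For the random link take
\begin{gather*}
  \eps = 0.24, \qquad (s,r) = (0.4,\, 0.55), \qquad (s',r') = (0.25,\, 0.5),
  \qquad s'' = 0.3, \\
  \kappa = 0.272, \qquad \rho = 0.3418 .
\end{gather*}
Then $\eps(1+s+r) = 0.468 < 1$ and $1 - \sqrt z - 2\rho = 0.018257\ldots > 0$. At
$x = 0$, equation \eqref{eq:T} reads $0.4\,T^2 - 2.014\,T + 1.482 = 0$, and
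$T(0)$ is its root in $[0,1]$. Differentiating \eqref{eq:T} gives
\[
  T'(0) \;=\; \frac{0.55\,(T(0) - 0.76)}{2.014 - 0.8\,T(0)} .
\]
Table~\ref{tab:cert} lists the quantities of Section~\ref{sec:exponent} in an
order in which they can be computed.

\begin{table}[ht]
\centering
\caption{The values used in the proof of Theorem~\ref{thm:main}. Each decimal is
within $10^{-5}$ of the quantity it stands for. The bounds on $v$ and $L$ come
from substituting the bounds of Lemma~\ref{lem:K} into \eqref{eq:v} and
\eqref{eq:L}.}
\label{tab:cert}
\begin{tabular}{@{}ll@{}}
\toprule
$\log a$, $\log b$, $\log q$ & $-1.85568,\quad -2.10606,\quad 0.49041$ \\
$p$, $g$ & $64/195,\quad 33/166$ \\
$\xi$, $c$ & $0.05452,\quad -1.36469$ \\
$\varphi(s,r)$, $\varphi(s',r')$, $\varphi(s'',s'')$
  & $2.00375,\quad 1.67637,\quad 1.47746$ \\
nest, $u$ & $-1.66126$ \\
faces of an arm, $A(s,r)$, $A(s',r')$ & $0.73427,\quad 0.70000$ \\
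$T(0)$, $T'(0)$ & $0.89491,\quad 0.05716$ \\
$p_0$, $p_1$ for $K$ & $0.68596,\quad 0.20301$ \\
$p_0$, $p_1$ for $K'$ & $0.76773,\quad 0.16420$ \\
lower bounds on $\Ent(K)$, $\Ent(K')$ & $0.92949,\quad 0.73237$ \\
lower bound on $v$ & $-1.79004$ \\
\midrule
$\Sn$, against $\log\rho$ & $-1.07335 \;>\; -1.07353$ \\
lower bound on $L$, against $\log\kappa$ & $-1.29913 \;>\; -1.30195$ \\
$\Sc$, against $\log(1-\sqrt z-2\rho)$ & $-3.96966 \;>\; -4.00317$ \\
\bottomrule
\end{tabular}
\end{table}

The last three rows are the three hypotheses of
Proposition~\ref{prop:transfer}, the final one giving $\Phi > 0.033$. Hence
$\mu \ge 1/z = 45/4$, and Theorem~\ref{thm:main} is proved.

\subsection{Controls}

Two special cases can be compared with known results. First, links are BBEP's
dominoes in another notation. On three vertices \eqref{eq:forbid} cannot occur,
and there are $5+6+6+5 = 22$ links. On four vertices there are
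$14+20+24+20+14 = 92$ shuffled pairs of forests, of which exactly one is
forbidden. The counts $22$ and $91$ agree with the formula
$2(3n+3)!/((n+2)!\,(2n+3)!)$ proved in \cite{bbep}.

Second, apply Proposition~\ref{prop:spine} to forests of $m$ isolated vertices,
with $m$ pegs in each link. Every gap is a cut, so each link can be chosen in
$(3m)!/m!^3$ ways. Letting $k$ and $m$ tend to infinity gives $27 \le \mu^{3/2}$,
which is B\'ona's bound $\mu \ge 9$ \cite{bona9}.

Neither Proposition~\ref{prop:spine} nor Theorem~\ref{thm:glue} simplifies the
avoidance condition \eqref{eq:forbid}. The simplifications are in
Section~\ref{sec:link}, where, to secure balance, nested trees are given the
same law as free-standing ones and spans may cross only in prescribed ways. A
balanced link of larger score would improve the bound directly. Whether such
links reach the estimated value $11.600$ remains open.

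\end{document}
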